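\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sumfast}{\sum_{i \text{ fast}}}
\newcommand{\sumslow}{\sum_{i \text{ slow}}}

\begin{document}

\title{Near-Optimal Dynamic Policies for Joint Replenishment \\ via a Single Time Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{Segev25dyn} proved that optimal dynamic policies for the continuous-time joint replenishment problem can be approximated within factor $1+\eps$ in $2^{\tilde{O}(1/\eps^4)} \cdot |\cI|^{O(1)}$ time, where $|\cI|$ is the input size. His proof consists of a five-step reduction to $O(n^3/\eps^6)$ discrete periods, followed by a separate approximation scheme for the discrete problem.

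We give a short, self-contained proof of this theorem. The square root of the ratio between the joint ordering cost and the total holding cost fixes a unit of time in which everything can be rounded cheaply. Items with long economic order intervals are then ordered periodically. All other items repeat a cycle of $O(1/\eps^4)$ periods, which is found by exhaustive search. The argument has two further consequences:
\begin{itemize}
\item {\em The discrete setting}: It also proves Segev's theorem for finite horizons.
\item {\em Faster implementation}: Replacing the exhaustive search lowers the continuous-time running time to $2^{\tilde{O}(1/\sqrt{\eps})} \cdot |\cI|^{O(1)}$.
\end{itemize}
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

The joint replenishment problem is one of the oldest coordination questions in inventory theory. Several items are consumed at constant rates, and each has its own trade-off between ordering and holding costs. They also share a fixed charge, paid once whenever any of them is ordered. This charge rewards ordering items together even when their preferred rhythms differ. We refer to the survey of \citet{KhoujaG08} and the book of \citet{Zipkin00} for background and applications. This paper is about approximating the best of all policies, with no periodicity imposed.

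\subsection{Model formulation} \label{subsec:model}

\paragraph{A single item.} Item $i \in [n]$ is consumed at unit rate over $[0,\infty)$. Each of its orders costs $K_i$, and each unit in stock costs $2H_i$ per unit of time. A {\em schedule} is an unbounded set $A \subseteq [0,\infty)$ that contains $0$ and has finitely many points in every bounded interval. A dynamic policy for the item consists of a schedule of ordering times, together with quantities that keep its inventory nonnegative.

Quantities can be eliminated at once. The stock at time $s$ has to last until the next order, so it is at least
\[ w(A,s) ~=~ \min\{ a \in A : a > s \} - s . \]
Equality holds at all times when every order covers exactly the demand until the next one. We therefore always use these quantities. The cost of item $i$ over $[0,t)$ is then
\[ C_i(A,t) = K_i N(A,t) + H_i Q(A,t), \quad \text{where} \quad N(A,t) = |A \cap [0,t)|, \quad Q(A,t) = 2\int_0^t w(A,s)\,\mathrm{d}s . \]
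When $t \in A$, the schedule divides $[0,t]$ into $N(A,t)$ gaps, and $Q(A,t)$ is the sum of their squared lengths.

\paragraph{The joint replenishment problem.} A policy is a vector $\cP = (A_1,\ldots,A_n)$ of schedules. It pays a joint cost of $K_0$ at every point of $A_0 = \bigcup_{i \in [n]} A_i$. The goal is to minimize the long-run average cost $F(\cP) = J(\cP) + \sum_{i \in [n]} C_i(\cP)$, where
\[ J(\cP) = K_0 \cdot \limsup_{t \to \infty} \frac{N(A_0,t)}{t}, \qquad C_i(\cP) = \limsup_{t \to \infty} \frac{C_i(A_i,t)}{t} . \]
All parameters are rational, and $|\cI|$ is their total length in binary. We take $K_0 > 0$, $H_i > 0$, and $K_i \geq 0$, as is implicit in \citet{Segev25dyn}.\footnote{The excluded cases are degenerate. If $K_0 = 0$, the items do not interact. An item with $H_i = 0$ can be ordered at the perfect squares at no long-run cost, or only at time $0$ when the horizon is finite.}

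\paragraph{The discrete setting.} In a $T$-period instance, a schedule is a subset of $\{0,1,\ldots,T\}$ containing $0$ and $T$. The point $T$ only marks the end of the horizon and is never charged. Here the goal is to minimize the total cost, $K_0 N(A_0,T) + \sum_{i \in [n]} C_i(A_i,T)$.

\subsection{Known results and open questions}

\paragraph{Periodic policies.} A policy is periodic when each item is ordered at equal intervals. The power-of-$2$ policies of \citet{Roundy85} and \citet{JacksonMM85} are of this type, and the best of them is within a factor of about $1.02$ of the dynamic optimum. Finding an optimal periodic policy is strongly NP-hard \citep{TuisovY20}, but this task admits an efficient polynomial-time approximation scheme (EPTAS), due to \citet{Segev25per}. That scheme competes only against other periodic policies.

\paragraph{Dynamic policies.} \citet{AdelmanK05} showed that cyclic policies come arbitrarily close to the dynamic optimum. For the discrete setting, \citet{Segev14} gave a quasi-polynomial approximation scheme, and \citet{NonnerS13} gave one running in $2^{2^{O(1/\eps)}} \cdot (nT)^{O(1)}$ time.

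The first EPTAS for dynamic policies in continuous time is that of \citet{Segev25dyn}, and we know of no other proof of this result. Its first half narrows the range of the ordering costs, extracts a cycle, balances the numbers of orders of different items, passes to a subsegment by a probabilistic argument, and discretizes. After the cycle length is guessed, this leaves an instance with $O(n^3/\eps^6)$ periods. The second half is a new EPTAS for the discrete setting. It merges items, guesses the optimal number of joint orders, and distinguishes two scenarios. In one of them, further guessing separates the items into four types.

\paragraph{Open questions.} This development raises two questions, the second of which is posed in the concluding section of \citet{Segev25dyn}.
\begin{enumerate}
\item {\em Size of the discretization}: Can the number of periods depend on $\eps$ alone? If so, no approximation scheme for the discrete setting is needed.
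\item {\em Running time}: Can the exponent $\tilde{O}(1/\eps^4)$ be lowered?
\end{enumerate}

\subsection{Main contributions}

In Section~\ref{sec:main}, we answer the first question and thereby obtain a short proof of Theorem~1.1 of \citet{Segev25dyn}, without the logarithmic factors in its exponent.

\begin{theorem} \label{thm:main}
For every $\eps \in (0,1]$, a deterministic algorithm computes in $2^{O(1/\eps^4)} \cdot |\cI|^{O(1)}$ time a continuous-time policy whose long-run average cost is at most $1+\eps$ times that of any dynamic policy.
\end{theorem}

\paragraph{Main idea.} Let $H = \sum_{i \in [n]} H_i$. Even if the individual orders were free, every policy would cost at least $2\sqrt{K_0 H}$ per unit of time. Two operations are negligible against this bound: delaying all orders by much less than $\sqrt{K_0/H}$, and adding joint orders that are much more than $\sqrt{K_0/H}$ apart. Thus, every grid we need can be read off the input. Segev bounds the rounding error of each item against that item's own cost, which requires control over how often an optimal policy orders. We bound the error of the finest grid only in total, and need no information about an optimal policy.

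\paragraph{Borrowed ideas.} The remaining ingredients are known. \citet[Secs.~3.5--3.6]{Segev25dyn} already places rarely ordered items on a coarse grid, and handles the others by enumeration on a fine grid that is cut into blocks. Partitioning the horizon into short blocks appears earlier in \citet{FedergruenT94}. Single-item schedules are computed as in \citet{WagnerW58}. The bound $2\sqrt{K_0H}$ is the value of the classical relaxation behind power-of-$2$ policies when $K_1,\ldots,K_n$ are set to zero. Our contribution is to use this bound to fix the time scale. Everything we use is proved below.

\paragraph{Further consequences.} Section~\ref{sec:further} contains two additions, neither of which is needed for Theorem~\ref{thm:main}. The first recovers Theorem~1.2 of \citet{Segev25dyn}, and the second answers the running time question.

\begin{theorem} \label{thm:discrete}
For every $\eps \in (0,1]$, the $T$-period problem has a deterministic $(1+\eps)$-approximation that uses $2^{O(1/\eps^4)} \cdot (nT)^{O(1)}$ arithmetic operations.
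\end{theorem}

\begin{theorem} \label{thm:faster}
The running time in Theorem~\ref{thm:main} can be improved to $2^{\tilde{O}(1/\sqrt{\eps})} \cdot |\cI|^{O(1)}$.
\end{theorem}

\section{Discretization via a Single Time Scale} \label{sec:main}

This section proves Theorem~\ref{thm:main}. Let $m = \lceil 3/\eps \rceil \geq 3$, and recall that $H = \sum_{i \in [n]} H_i$. We compete against an arbitrary policy $\cP = (A_1,\ldots,A_n)$, whose costs are abbreviated as $F$, $J$, and $C_i$.

\subsection{Step 1: Choosing the unit of time}

\begin{lemma} \label{lem:lower}
$C_i \geq 2\sqrt{K_i H_i}$ for every item $i$, and $F \geq 2\sqrt{K_0 H}$.
\end{lemma}
\begin{proof}
Let $A$ be a schedule, let $t \in A$, and let $K,h \geq 0$. Summing $K + h\Delta^2 \geq 2\Delta\sqrt{Kh}$ over the gap lengths $\Delta$ of $A$ in $[0,t]$ gives
\begin{equation} \label{eq:amgm}
K \cdot N(A,t) + h \cdot Q(A,t) ~\geq~ 2t\sqrt{Kh} .
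\end{equation}
The first bound follows by letting $t \to \infty$ along $A_i$. For the second, $A_i \subseteq A_0$ implies $Q(A_i,t) \geq Q(A_0,t)$. Hence the total cost over $[0,t)$ is at least $K_0 N(A_0,t) + H Q(A_0,t)$, which is at least $2t\sqrt{K_0H}$ for $t \in A_0$. Now let $t \to \infty$ along $A_0$, and use the subadditivity of $\limsup$.
\end{proof}

A change of time unit divides all ordering times and all of $K_0,\ldots,K_n$ by some $u>0$, and multiplies every $H_i$ by $u$. It preserves long-run average costs and divides $\sqrt{K_0/H}$ by $u$. Taking $u$ to be a suitable integer power of $2$, we may assume that $m \leq \sqrt{K_0/H} < 2m$. The bound $F \geq 2\sqrt{K_0H}$ then gives
\begin{equation} \label{eq:scale}
2H \leq \frac{F}{m} \qquad \text{and} \qquad K_0 \leq mF .
\end{equation}

\subsection{Step 2: The algorithm} \label{subsec:algorithm}

Let $T_i = \sqrt{K_i/H_i}$ be the economic order interval of item $i$. Call this item {\em slow} if $T_i > m^3$, and {\em fast} otherwise. With $L = m^4$, our policy $\hat{\cP}$ is the following.
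\begin{enumerate}
\item {\em Slow items}: Order item $i$ every $\hat{T}_i$ time units, where $\hat{T}_i$ is $T_i$ rounded up to a multiple of $m^2$.
\item {\em Fast items}: Compute an optimal policy for the $L$-period instance formed by the fast items, and repeat it forever.
\end{enumerate}

\paragraph{Running time.} To solve the $L$-period instance, try every set $S \subseteq \{0,\ldots,L\}$ containing $0$ and $L$ as the set of permitted ordering times, at a charge of $K_0(|S|-1)$. Given $S$, the items are independent. The best schedule for item $i$ is a shortest path from $0$ to $L$ on the vertex set $S$, where the arc from $a$ to $b > a$ has length $K_i + H_i(b-a)^2$. Altogether, this takes $O(2^L L^2 n)$ arithmetic operations. The unit $u$, the item classes, and the integers $\hat{T}_i$ are found by binary search, comparing squares of rational numbers. All numbers have polynomial length, so the running time is $2^{O(1/\eps^4)} \cdot |\cI|^{O(1)}$. The output consists of $u$, one integer for each slow item, and $L$ bits for each fast item.

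\subsection{Step 3: Cost analysis}

Let $B$ be the optimal cost of the $L$-period instance, with $B=0$ if there are no fast items. Slow items are ordered only at multiples of $m^2$, and therefore
\begin{equation} \label{eq:output}
F(\hat{\cP}) ~\leq~ \frac{K_0}{m^2} + \sumslow \left( \frac{K_i}{\hat{T}_i} + H_i \hat{T}_i \right) + \frac{B}{L} .
\end{equation}

\paragraph{Slow items.} Since $T_i > m^3$, we have $T_i \leq \hat{T}_i \leq (1+\frac{1}{m}) T_i$. By Lemma~\ref{lem:lower},
\begin{equation} \label{eq:slow}
\frac{K_i}{\hat{T}_i} + H_i \hat{T}_i ~\leq~ \left(2+\frac{1}{m}\right)\sqrt{K_iH_i} ~\leq~ \left(1+\frac{1}{2m}\right) C_i .
\end{equation}

\paragraph{Fast items.} To bound $B$, we move the orders of $\cP$ to integer times and cut the horizon into blocks. The next lemma bounds the cost of both operations.

\begin{lemma} \label{lem:postpone}
Suppose that the schedule $A'$ is obtained from $A$ by postponing each point by at most $g$, and then inserting new points, at most $k$ of which lie in $[0,t)$. Then $N(A',t) \leq N(A,t) + k$ and $Q(A',t) \leq Q(A,t) + 2gt$.
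\end{lemma}
\begin{proof}
Postponing moves no point into $[0,t)$, which gives the first bound. If $a$ is the first point of $A$ after time $s$, its new position lies in $(s,a+g]$. Thus $w(A',s) \leq w(A,s) + g$, and integration gives the second bound.
\end{proof}

\begin{lemma} \label{lem:fast}
$\displaystyle \frac{B}{L} \leq J + \frac{K_0}{L} + 2H + \left(1+\frac{1}{2m}\right) \sumfast C_i$.
\end{lemma}
\begin{proof}
In $A_0$ and in the schedule $A_i$ of every fast item, round all points up to integers, and then insert all multiples of $L$. The new item schedules are still contained in the new $A_0$, and each of them contains both endpoints of every block $[jL,(j+1)L]$. Each block therefore carries a policy for the $L$-period instance, and costs at least $B$. Summing over the first $k$ blocks, and using Lemma~\ref{lem:postpone} with $g=1$ and $t=kL$, we get
\[ kB ~\leq~ K_0 \big( N(A_0,kL) + k \big) + \sumfast \big( C_i(A_i,kL) + kK_i + 2H_i kL \big) . \]
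Dividing by $kL$ and letting $k \to \infty$ gives
\[ \frac{B}{L} ~\leq~ J + \frac{K_0}{L} + \sumfast \left( C_i + \frac{K_i}{L} + 2H_i \right) . \]
Finally, a fast item has $\frac{K_i}{L} = \frac{T_i}{m^4}\sqrt{K_iH_i} \leq \frac{1}{m}\sqrt{K_iH_i} \leq \frac{C_i}{2m}$, by Lemma~\ref{lem:lower}.
\end{proof}

\paragraph{Summary.} Substitute \eqref{eq:slow} and Lemma~\ref{lem:fast} into \eqref{eq:output}, and then apply \eqref{eq:scale}:
\begin{equation} \label{eq:final}
\begin{aligned}
F(\hat{\cP}) ~&\leq~ \left(1+\frac{1}{2m}\right) F + \frac{K_0}{m^2} + \frac{K_0}{m^4} + 2H \\
&\leq~ \left(1+\frac{1}{2m}+\frac{1}{m}+\frac{1}{m^3}+\frac{1}{m}\right) F ~\leq~ \left(1+\frac{3}{m}\right) F .
\end{aligned}
\end{equation}
Since $3/m \leq \eps$ and $\cP$ was arbitrary, this proves Theorem~\ref{thm:main}. \qed

\section{Discrete Horizons and Faster Implementation} \label{sec:further}

We now prove Theorems~\ref{thm:discrete} and~\ref{thm:faster}. The two proofs are independent of each other.

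\subsection{The discrete setting}

In a $T$-period instance we cannot change the unit of time, so an integer spacing $\delta$ takes its place. Set
\[ m = \left\lceil \frac{4}{\eps} \right\rceil, \qquad \delta = \max\left\{1, \left\lfloor \frac{\sqrt{K_0/H}}{m} \right\rfloor \right\}, \qquad G = m^2\delta, \qquad L = m^4\delta . \]
Item $i$ is now slow if $T_i > m^3\delta$, and fast otherwise.

\paragraph{The algorithm.} For each slow item, compute by a shortest path the best schedule that orders only at multiples of $G$. For the fast items, cut $[0,T]$ into blocks at the multiples of $L$. In each block, find the best policy that orders every fast item at the start of the block and uses only multiples of $\delta$. A block has at most $m^4$ permitted ordering times, so the exhaustive search of Section~\ref{subsec:algorithm} gives the claimed running time.

\paragraph{Analysis.} Let $F$, $J$, and $C_i$ now denote the total, joint, and item costs of an optimal policy over $[0,T)$. Taking $t=T$ in the proof of Lemma~\ref{lem:lower} gives $C_i \geq 2T\sqrt{K_iH_i}$ and $F \geq 2T\sqrt{K_0H}$. Since $\sqrt{K_0/H} \leq 2m\delta$, it follows that $K_0T \leq m\delta F$. Below, a point that would be rounded beyond $T$ is placed at $T$, and Lemma~\ref{lem:postpone} is applied with $t=T$.
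\begin{itemize}
\item {\em Slow items}: Rounding the optimal schedule of item $i$ up to multiples of $G$ adds at most $2H_iGT \leq 2H_iT_iT/m \leq C_i/m$ to its cost. The joint orders at positive multiples of $G$ cost at most $K_0T/G \leq F/m$. The joint order at time $0$ is already counted in $J$.

\item {\em Fast items}: Round their optimal schedules up to multiples of $\delta$. If $\delta=1$, nothing changes. Otherwise $\delta \leq \sqrt{K_0/H}/m$, and the added cost is at most $2H\delta T \leq F/m$. Next, insert the multiples of $L$ in $(0,T)$, of which there are at most $T/L$. This adds at most $K_0T/L \leq F/m^3$ to the joint cost, and at most $K_iT/L \leq C_i/(2m)$ to the cost of item $i$.
\end{itemize}
For both classes, the algorithm optimizes over a family that contains the schedules just described. Its total cost is thus at most $(1+\frac{1}{m})F + \frac{2F}{m} + \frac{F}{m^3} \leq (1+\eps)F$, which proves Theorem~\ref{thm:discrete}. \qed

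\subsection{Replacing the exhaustive search}

We return to the notation of Section~\ref{sec:main}, whose analysis holds for every integer $m \geq 3$. The only expensive step there is solving the $L$-period instance, with $L=m^4$. We approximate this instance by aggregation, guessing, and dynamic programming, in the spirit of \citet{Segev14}, who observed that items with equal ratios $K_i/H_i$ can share a schedule. The extra point here is that, for unequal ratios, the loss from sharing is bounded by a product of two differences. It suffices to keep each of them within a relative error of $1/\sqrt{m}$.

\begin{lemma} \label{lem:dp}
An $L$-period policy for the fast items, of cost at most $(1+\frac{3}{m})B + 2HL$, can be computed in $2^{O(\sqrt{m}\log^2 m)} \cdot |\cI|^{O(1)}$ time.
\end{lemma}
\begin{proof}
{\em Rounding ratios.} Let $\rho_i$ be the smallest number of the form $(1+\frac{1}{m})^p$, with $p \geq 0$ an integer, that is at least $K_i/H_i$. Raise $K_i$ to $\rho_iH_i \leq (1+\frac{1}{m})K_i + H_i$. Every item is ordered at most $L$ times, so the new optimum is $B' \leq (1+\frac{1}{m})B + HL$. As the items are fast, the ratios $\rho_i$ lie in $[1,2m^6]$ and take $r = O(m\log m)$ distinct values.

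{\em Sharing schedules.} Fix an optimal policy for the new instance, and let $N_i$ and $Q_i$ be the values of $N(\cdot,L)$ and $Q(\cdot,L)$ on the schedule of item $i$. This item costs $H_i(\rho_iN_i+Q_i)$. Copying the schedule of another item creates no joint order, so by optimality it cannot lower an item's cost. Applying this fact to $i$ and to $j$ gives, respectively, the two inequalities in
\begin{equation} \label{eq:exchange}
0 ~\leq~ (\rho_iN_j+Q_j) - (\rho_iN_i+Q_i) ~\leq~ (\rho_i-\rho_j)(N_j-N_i) .
\end{equation}
Hence items of equal ratio can share a schedule at no loss, and we merge them by adding their costs. Index the merged items so that $\rho_1 < \cdots < \rho_r$. Then \eqref{eq:exchange} shows that $L \geq N_1 \geq \cdots \geq N_r \geq 1$.

Let $\beta = 1+1/\sqrt{m}$, and group the items by the pair $(\lfloor \log_\beta \rho_i \rfloor, \lfloor \log_\beta N_i \rfloor)$. Both coordinates are monotone in $i$. The groups are therefore intervals of $[r]$, and there are at most $d = 1+\lfloor \log_\beta(2m^{10}) \rfloor = O(\sqrt{m}\log m)$ of them. Give every item $i$ the schedule of the first item $j$ in its group. Since
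\[ 0 \leq \rho_i-\rho_j \leq \frac{\rho_i}{\sqrt{m}} \qquad \text{and} \qquad 0 \leq N_j-N_i \leq \frac{N_i}{\sqrt{m}} , \]
inequality~\eqref{eq:exchange} shows that the cost of item $i$ grows by at most $H_i\rho_iN_i/m$. We obtain a policy with one schedule per group, of cost at most $(1+\frac{1}{m})B' \leq (1+\frac{3}{m})B + 2HL$.

{\em Computation.} Try all partitions of $[r]$ into at most $d$ intervals; there are at most $r^d$ of them. For each one, merge every interval into a single item, and solve the resulting instance exactly by dynamic programming. A state records the current time $t$ and the last ordering time of each item. A transition selects the items ordered at $t$ and pays their individual and joint ordering costs. It also pays $H_j((t+1-s_j)^2-(t-s_j)^2)$ for each merged item $j$, where $s_j \leq t$ is its updated last ordering time. Over a gap of length $\Delta$, these payments sum to $H_j\Delta^2$.

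There are at most $(L+1)^{d+1}$ states, each with at most $2^d$ transitions, so the total running time is $m^{O(d)} \cdot |\cI|^{O(1)}$. We return the cheapest policy found. Restoring the original $K_i$ can only lower its cost.
\end{proof}

\paragraph{The resulting policy.} The calculation in \eqref{eq:final} bounds the right side of \eqref{eq:output} by $(1+\frac{3}{m})F$, so in particular $B/L \leq 2F$. Using Lemma~\ref{lem:dp} in place of the exhaustive search raises this right side by at most $\frac{3}{m}\cdot\frac{B}{L} + 2H \leq \frac{7F}{m}$. The approximation ratio becomes $1+\frac{10}{m}$, and taking $m = \lceil 10/\eps \rceil$ proves Theorem~\ref{thm:faster}. \qed

\section{Concluding Remarks}

We close with two directions that the argument leaves open.

\paragraph{A fully polynomial scheme?} After the rounding and merging of ratios in Lemma~\ref{lem:dp}, what remains is a single discrete instance with $O(1/\eps^4)$ periods and $\tilde{O}(1/\eps)$ items. We do not know whether it can be approximated within factor $1+\eps$ in time polynomial in $1/\eps$ and the input size. A positive answer would give a fully polynomial scheme in continuous time.

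\paragraph{Other cost structures?} One time scale suffices here because there is only one shared ordering cost. When families of items have their own shared charges, as in multi-level systems, each family has its own scale. It would be interesting to know whether these scales can be combined in a similarly short argument.

\end{document}
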